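\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Three-component systems of Temple class and linear congruences in $P^4$: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agafonov and Ferapontov proved that linearly degenerate three-component systems of conservation laws with straight rarefaction curves correspond to linear congruences in $P^4$, and that they fall into six reciprocal classes. We give a short self-contained proof. One commutator identity replaces the prolongation of an exterior differential system. The six classes and their focal varieties are then read off a single $5\times5$ matrix, without Castelnuovo's classification.
\end{abstract}

\section{Introduction}

Consider a system of three conservation laws
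\begin{equation}
u^i_t=F^i(u)_x,\qquad i=1,2,3,
\label{cons}
\end{equation}
with smooth real fluxes. We assume that it is strictly hyperbolic, so that the Jacobian matrix of $F$ has distinct real eigenvalues $\lambda_1,\lambda_2,\lambda_3$. The integral curves of the eigenvector fields are the rarefaction curves. Agafonov and Ferapontov \cite{AF96} attached to (\ref{cons}) the congruence of lines
\begin{equation}
y^i=u^iy^0-F^i(u)
\label{lines}
\end{equation}
in $P^4$. Reciprocal transformations of the system become projective transformations of the congruence. The points $y^0=\lambda_i$ of a line (\ref{lines}) are its foci, and the Zariski closure of the set of all foci is the focal variety.

Following \cite{AF01}, we call (\ref{cons}) a {\bf T-system} if it has two properties:

(a) its rarefaction curves are straight lines in the coordinates $u$ (Temple's condition \cite{Temple});

(b) each $\lambda_i$ is constant along the rarefaction curves of its own family (linear degeneracy).

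\medskip

{\bf Example.} A third order equation for $f(x,t)$, solved for $f_{ttt}$ in terms of
$a=f_{xxx}$, $b=f_{xxt}$, $c=f_{xtt}$, gives the system
\begin{equation}
a_t=b_x,\qquad b_t=c_x,\qquad c_t=d_x,\qquad d=f_{ttt}=d(a,b,c).
\label{abc}
\end{equation}
For the associativity equation $f_{ttt}=f_{xxt}^2-f_{xxx}f_{xtt}$ \cite{Dub,MF} this is a T-system wherever it is strictly hyperbolic.

\medskip

Our aim is a simple proof of the main theorem of \cite{AF01}. As there, the statement is local in $u$, and reciprocal transformations include affine changes of the densities (see section 2).

\begin{theorem}
\label{main}
Near any point, a strictly hyperbolic three-component T-system is reciprocally related to exactly one of the following six equations, written in the form (\ref{abc}).

\medskip
\noindent{\bf I.} No Riemann invariants:
\begin{gather}
f_{xxx}f_{ttt}-f_{xxt}f_{xtt}=1, \label{eq1}\\
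f_{xxt}^2+f_{xtt}^2-f_{xxx}f_{xtt}-f_{xxt}f_{ttt}=1. \label{eq2}
\end{gather}
In both cases the focal variety is a non-singular projection of the Veronese surface into $P^4$, and the congruence is formed by its trisecants. The two projections are inequivalent over the reals.

\medskip
\noindent{\bf II.} One Riemann invariant:
\begin{gather}
f_{xxx}f_{ttt}-f_{xxt}f_{xtt}=0, \label{eq3}\\
f_{xxt}^2+f_{xtt}^2-f_{xxx}f_{xtt}-f_{xxt}f_{ttt}=0. \label{eq4}
\end{gather}
The focal variety is the union of a cubic scroll and a plane meeting it in the directrix.

\medskip
\noindent{\bf III.} Two Riemann invariants:
\begin{equation}
f_{xtt}^2-f_{xxt}f_{ttt}=1. \label{eq5}
\end{equation}
The focal variety is the union of a quadric surface and two planes, which meet it in generators of opposite families.

\medskip
\noindent{\bf IV.} Three Riemann invariants:
\begin{equation}
f_{ttt}-f_{xxt}=0. \label{eq6}
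\end{equation}
The focal variety is a union of three planes.
\end{theorem}

The hard part is to show that the congruence is {\it linear}, that is, given by three linear equations in the Pl\"ucker coordinates (Theorem \ref{linear} below). In \cite{AF01} this is done by bringing an exterior differential system into involution. That computation involves 27 compatibility conditions and determines all second derivatives of the $\lambda_i$, and it is repeated for systems with one and with two Riemann invariants. The list is then taken from Castelnuovo's classification of linear congruences \cite{Cas}.

Here the argument is as follows. The Pl\"ucker vector ${\bf q}$ of the congruence satisfies $L_i^2{\bf q}=0$, where $L_i$ are suitably normalized eigenvector fields. Hence $[L_i^2,L_j^2]{\bf q}=0$. This is an equation of order three, and it is exactly the one needed to make the osculating space of the congruence stationary. It loses its force only for systems with three Riemann invariants, which take three more lines. No derivative of the $\lambda_i$ enters this proof. The osculating space depends on just three numbers, and their signs give the six classes.

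\medskip

\noindent{\bf Remark.} The plan of proving that the osculating space is stationary comes from \cite{AF01}, as does the observation that ${\bf q}$ moves along a straight line on each rarefaction curve. Commuting two equations to obtain a third is the classical mechanism behind the integrability of characteristics \cite{GQS}. The description of the focal variety by kernels of skew forms goes back to \cite{Cas}; see \cite{DM} for a modern account over $\mathbb C$. Our six sign patterns are those of Milnor's list of three-dimensional unimodular Lie algebras \cite{Mil}, and they agree with the structure equations found in \cite{AF01}. None of these results is used below.

Among related work, Mezzetti and Portelli \cite{MP} classified algebraic threefolds covered by lines, whereas in Theorem \ref{main} algebraicity is part of the conclusion. Agafonov \cite{Ag} described three-component systems with property (a) alone and no Riemann invariants in terms of webs of maximal rank. We know of no proof of Theorem \ref{main} other than the one in \cite{AF01}.

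\medskip

Section 2 computes the osculating space, and section 3 treats the six equations. The proof of linearity, in section 4, uses only Lemmas \ref{frame} and \ref{osc}.

\section{T-systems and the osculating space of the congruence}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and repeated indices are not summed. Put
$$
V=\mathbb R^5,\qquad {\bf u}=(1,0,u),\qquad {\bf F}=(0,1,F),\qquad {\bf q}={\bf u}\wedge{\bf F}\in\Lambda^2V.
$$
The line (\ref{lines}) consists of the points $y^0{\bf u}-{\bf F}$, so we identify it with $\ell=\langle{\bf u},{\bf F}\rangle$.

System (\ref{cons}) says that the five components of the form $\theta={\bf u}\,dx+{\bf F}\,dt$ are closed. A {\it reciprocal transformation} replaces $\theta$ by $A\theta$ with a constant $A\in GL(V)$, writes
$$
A\theta=(dX,\ dT,\ \tilde u\,dX+\tilde F\,dT),
$$
and takes $X,T,\tilde u$ as new variables. It replaces $\ell$ by $A\ell$. Thus two systems are reciprocally related exactly when their congruences are projectively equivalent.

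Let (\ref{cons}) be a T-system, and let $L_i$ be the derivative along an eigenvector field $\xi_i$ for $\lambda_i$. By (a) we may normalize $\xi_i$ so that $L_i\xi_i=0$, for instance by giving it unit length. Then $L_i^2{\bf u}=0$. Since $L_i{\bf F}=\lambda_iL_i{\bf u}$, condition (b) gives $L_i({\bf F}-\lambda_i{\bf u})=0$. As ${\bf q}={\bf u}\wedge({\bf F}-\lambda_i{\bf u})$, we obtain
\begin{equation}
L_i^2{\bf q}=0 .
\label{square}
\end{equation}
Define functions $\kappa_k$ by
$$
[L_i,L_j]\equiv\kappa_kL_k \mod \langle L_i,L_j\rangle .
$$
A Riemann invariant for $\lambda_k$ is a function $R$ with $dR\ne0$ and $L_iR=L_jR=0$. By the Frobenius theorem it exists locally if and only if $\kappa_k$ vanishes identically.

We represent the foci by the vectors
$$
p_i=(\lambda_j-\lambda_k)({\bf F}-\lambda_i{\bf u}),\qquad p_1+p_2+p_3=0 .
$$

\begin{lemma}
\label{frame}
There are functions $\alpha_i$ and vectors $e_i$ such that $p_1,p_2,e_1,e_2,e_3$ is a basis of $V$ and
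\begin{gather}
L_ip_i=\alpha_ip_i,\qquad L_ip_j=\alpha_ip_j+e_i,\qquad L_ip_k=\alpha_ip_k-e_i, \label{dp}\\
L_ie_j\equiv-\kappa_ke_k \mod\langle p_i,e_j\rangle,\qquad
L_je_i\equiv\kappa_ke_k \mod\langle p_j,e_i\rangle. \label{de}
\end{gather}
\end{lemma}

\noindent{\it Proof:} The first equation of (\ref{dp}) follows from $L_i({\bf F}-\lambda_i{\bf u})=0$. The second defines $e_i$, and the third follows from $p_1+p_2+p_3=0$. Modulo $\ell$ we have $e_i\equiv(\lambda_k-\lambda_i)(\lambda_i-\lambda_j)L_i{\bf u}$, so the five vectors form a basis.

By (\ref{dp}), modulo $\langle p_i,e_j\rangle$,
$$
\kappa_ke_k\equiv[L_i,L_j]p_i=L_i(\alpha_jp_i-e_j)-L_j(\alpha_ip_i)\equiv-L_ie_j .
$$
In the same way, modulo $\langle p_j,e_i\rangle$,
$$
-\kappa_ke_k\equiv[L_i,L_j]p_j=L_i(\alpha_jp_j)-L_j(\alpha_ip_j+e_i)\equiv-L_je_i .\eqno{\rm Q.E.D.}
$$

By (\ref{dp}) the focus $p_k$ sweeps out a surface $M_k\subset P^4$ with tangent plane $\Pi_k=\langle p_k,e_i,e_j\rangle$. This plane is constant along $L_k$, since (\ref{de}) gives
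\begin{equation}
L_ke_i,\ L_ke_j\in\Pi_k .
\label{tangent}
\end{equation}

The {\it osculating space} $S(u)\subset\Lambda^2V$ is spanned by ${\bf q}$ and its first and second derivatives at $u$. Let $N(u)$ be its annihilator, a space of skew forms on $V$.

\begin{lemma}
\label{osc}
The space $S(u)$ has dimension seven, with the basis
\begin{equation}
p_1\wedge p_2,\qquad p_k\wedge e_k,\qquad r_k=e_i\wedge e_j+\kappa_k\,p_i\wedge e_k\qquad(k=1,2,3).
\label{basis}
\end{equation}
There is a nowhere vanishing function $\mu$ such that $r_k-\mu L_jL_i{\bf q}$ is a combination of ${\bf q}$ and its first derivatives. In the basis $p_1,p_2,e_1,e_2,e_3$, the space $N(u)$ consists of the forms
\begin{equation}
\Omega(z)=\begin{pmatrix}
0&0&0&-z_2&z_3\\
0&0&z_1&0&-z_3\\
0&-z_1&0&-\kappa_3z_3&\kappa_2z_2\\
z_2&0&\kappa_3z_3&0&-\kappa_1z_1\\
-z_3&z_3&-\kappa_2z_2&\kappa_1z_1&0
\end{pmatrix},\qquad z\in\mathbb R^3 .
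\label{matrix}
\end{equation}
\end{lemma}

\noindent{\it Proof:} We have $p_1\wedge p_2=p_2\wedge p_3=p_3\wedge p_1=\mu{\bf q}$ with $\mu\neq0$. By Lemma \ref{frame},
\begin{align*}
L_i(p_i\wedge p_j)&=2\alpha_i\,p_i\wedge p_j+p_i\wedge e_i,\\
L_j(p_i\wedge e_i)&=(\alpha_jp_i-e_j)\wedge e_i+p_i\wedge L_je_i\equiv r_k \mod\langle p_i\wedge p_j,\ p_i\wedge e_i\rangle .
\end{align*}
This proves the claim about $\mu$. Since $L_i^2{\bf q}=0$ and $[L_i,L_j]$ has order one, it also shows that the vectors (\ref{basis}) span $S(u)$. Together with the three vectors $p_i\wedge e_k$ they form a basis of $\Lambda^2V$.

A form $\Omega\in N(u)$ is therefore determined by the arbitrary numbers $z_k=\Omega(p_i,e_k)$. Its other values are
$$
\Omega(p_1,p_2)=\Omega(p_k,e_k)=0,\qquad \Omega(p_j,e_k)=-z_k,\qquad \Omega(e_i,e_j)=-\kappa_kz_k ,
$$
which is (\ref{matrix}). Q.E.D.

\medskip

Let $\Omega_k$ be the form (\ref{matrix}) with $z_k=1$, $z_i=z_j=0$. Its kernel contains $p_k$, and equals $\Pi_k$ if $\kappa_k=0$.

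The principal $4\times4$ Pfaffians of (\ref{matrix}), taken with alternating signs, are
$$
\kappa_1z_1^2-\kappa_3z_3^2,\quad \kappa_2z_2^2-\kappa_3z_3^2,\quad z_2z_3,\quad z_3z_1,\quad z_1z_2 .
$$
These are the coordinates of the vector
\begin{equation}
w(z)=\sum_{k=1}^3\left(\kappa_kz_k^2\,p_k+z_iz_j\,e_k\right).
\label{w}
\end{equation}
So $\Omega(z)$ has rank four and kernel $\langle w(z)\rangle$ whenever $w(z)\ne0$. The forms of rank two in $N(u)$ are the non-zero multiples of those $\Omega_k$ for which $\kappa_k=0$.

Multiplying each $\xi_k$ by a constant $s_k\ne0$ preserves the normalization and multiplies $\kappa_k$ by $s_is_j/s_k$. These three factors can be any numbers $m_k$ of a common sign $\epsilon$: take $s_k=\epsilon\sqrt{m_im_j}$. After such a scaling and a cyclic renumbering, the value of $(\kappa_1,\kappa_2,\kappa_3)$ at a given point is one of
\begin{equation}
(1,1,-1),\quad(1,1,1),\quad(1,-1,0),\quad(1,1,0),\quad(1,0,0),\quad(0,0,0).
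\label{types}
\end{equation}
We call this triple the {\it type} of the system at the point.

\begin{lemma}
\label{type}
The type is determined by the $GL(V)$-orbit of $N=N(u)$.
\end{lemma}

\noindent{\it Proof:} The number of zeros in the type is the number of forms of rank two in $N$, counted up to a factor. It remains to separate the first two triples, and the next two.

The quadratic map $w:N\to V$ is intrinsic up to a constant factor, being the map $\Omega\mapsto\Omega\wedge\Omega$. Hence so is its polarization
\begin{equation}
\pi:{\rm Sym}^2N\to V,\qquad \pi(Z)=\sum_{k=1}^3\left(\kappa_kZ_{kk}\,p_k+Z_{ij}\,e_k\right).
\label{pi}
\end{equation}
If no $\kappa_k$ vanishes, then $\ker\pi$ is spanned by ${\rm diag}(1/\kappa_1,1/\kappa_2,1/\kappa_3)$. If only $\kappa_3$ vanishes, then $\pi(Z)\in\ker\Omega_3$ means $Z_{12}=0$ and $\kappa_1Z_{11}=\kappa_2Z_{22}$. The image of $\pi^{-1}(\ker\Omega_3)$ in ${\rm Sym}^2(N/\langle\Omega_3\rangle)$ is then spanned by ${\rm diag}(1/\kappa_1,1/\kappa_2)$. In each pair this tensor is definite for one triple and indefinite for the other. Q.E.D.

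\begin{lemma}
\label{section}
Suppose that $N(u)=N$ does not depend on $u$. Then, near each of its lines, the congruence consists of all lines annihilated by $N$. Each $\kappa_k$ vanishes identically near any of its zeros, so the number of Riemann invariants is the number of zeros in the type.
\end{lemma}

\noindent{\it Proof:} The Grassmannian of lines in $P^4$ has dimension six. Its tangent space at $\ell$ is $(\ell\wedge V)/\langle{\bf q}\rangle$, on which $\Omega_1,\Omega_2,\Omega_3$ are independent because $\Omega_m(p_i,e_k)=\delta_{mk}$. Hence the lines near $\ell$ annihilated by $N$ form a smooth threefold. It contains the three-dimensional congruence, so the two coincide near $\ell$.

By Lemma \ref{type} the number of vanishing $\kappa_k$ is the same at all points. Those that are non-zero at a point stay non-zero nearby, so the others stay zero. Q.E.D.

\section{Geometry of the six equations}

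\subsection{The types of the equations}

Each of the equations (\ref{eq1})--(\ref{eq6}) has the form $\Phi(a,b,c,d)=0$, where
$$
\Phi=g_0(ac-b^2)+g_1(ad-bc)+g_2(bd-c^2)+\mbox{an affine function}
$$
with constant coefficients. We work where $\Phi_d\neq0$, with $u=(a,b,c)$ and $F=(b,c,d)$. The Jacobian of $F$ is a companion matrix. Its eigenvectors are $\xi_m=(1,\lambda_m,\lambda_m^2)$, where the $\lambda_m$ are the roots of
$$
\chi(\lambda)=\Phi_a+\Phi_b\lambda+\Phi_c\lambda^2+\Phi_d\lambda^3 .
$$
Assume that these roots are real and distinct. Then $L_m(a,b,c,d)=v(\lambda_m)$, where $v(\lambda)=(1,\lambda,\lambda^2,\lambda^3)$. The Hessian form of $\Phi$ takes on the pair $v(\lambda),v(\nu)$ the value
$$
(\lambda-\nu)^2g(\lambda,\nu),\qquad g(\lambda,\nu)=g_0+g_1(\lambda+\nu)+g_2\lambda\nu .
$$
Applying $L_m$ to $\chi(\lambda_n)=0$ therefore gives
\begin{equation}
\chi'(\lambda_n)\,L_m\lambda_n=-(\lambda_m-\lambda_n)^2g(\lambda_m,\lambda_n).
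\label{dl}
\end{equation}
For $m=n$ we get $L_m\lambda_m=0$, and hence $L_m\xi_m=0$. So (\ref{abc}) is a T-system.

To find $\kappa_k$, use the covector $(\lambda_i\lambda_j,\,-\lambda_i-\lambda_j,\,1)$. It kills $\xi_i$ and $\xi_j$, and takes the value $\chi'(\lambda_k)/\Phi_d$ on $\xi_k$. On
$$
[\xi_i,\xi_j]=(L_i\lambda_j)(0,1,2\lambda_j)-(L_j\lambda_i)(0,1,2\lambda_i)
$$
it takes the value $(\lambda_j-\lambda_i)(L_i\lambda_j+L_j\lambda_i)$. From (\ref{dl}) and the identity $\sum_m1/\chi'(\lambda_m)=0$ we obtain
$$
\kappa_k=\frac{\Phi_d\,(\lambda_j-\lambda_i)^3\,g(\lambda_i,\lambda_j)}{\chi'(\lambda_k)^2}.
$$
If $\lambda_1<\lambda_2<\lambda_3$, the signs of $\kappa_1,\kappa_2,\kappa_3$ are thus those of
$$
\Phi_d\,g(\lambda_2,\lambda_3),\qquad -\Phi_d\,g(\lambda_1,\lambda_3),\qquad \Phi_d\,g(\lambda_1,\lambda_2).
$$
The table evaluates them at one point for each equation. In every row $\lambda_2=0$, and $\Phi_d$ is the leading coefficient of $\chi$.

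\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c|c}
 & $\Phi$ & $g$ & $(a,b,c,d)$ & $\chi$ & signs & type\\
\hline
(\ref{eq1}) & $ad-bc-1$ & $\lambda+\nu$ & $(1,-1,1,0)$ & $\lambda^3+\lambda^2-\lambda$ & $+,+,-$ & $(1,1,-1)$\\
(\ref{eq2}) & $b^2+c^2-ac-bd-1$ & $-1-\lambda\nu$ & $(0,1,0,0)$ & $2\lambda-\lambda^3$ & $+,+,+$ & $(1,1,1)$\\
(\ref{eq3}) & $ad-bc$ & $\lambda+\nu$ & $(1,0,1,0)$ & $\lambda^3-\lambda$ & $+,0,-$ & $(1,-1,0)$\\
(\ref{eq4}) & $b^2+c^2-ac-bd$ & $-1-\lambda\nu$ & $(0,1,0,1)$ & $\lambda-\lambda^3$ & $+,0,+$ & $(1,1,0)$\\
(\ref{eq5}) & $c^2-bd-1$ & $-\lambda\nu$ & $(0,1,0,-1)$ & $\lambda-\lambda^3$ & $0,+,0$ & $(1,0,0)$\\
(\ref{eq6}) & $d-b$ & $0$ & $(0,0,0,0)$ & $\lambda^3-\lambda$ & $0,0,0$ & $(0,0,0)$
\end{tabular}
\end{center}

The equations $F^1=u^2$, $F^2=u^3$, $\Phi=0$ are three independent linear relations among the Pl\"ucker coordinates $1,\ u^m,\ F^m,\ u^mF^n-u^nF^m$. They annihilate $S(u)$, so by Lemma \ref{osc} they span $N(u)$ at every point. By Lemmas \ref{type} and \ref{section}, each equation has the listed type wherever it is strictly hyperbolic, and has the number of Riemann invariants stated in Theorem \ref{main}.

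\medskip

\noindent{\bf Remark.} Two further relations noted in \cite{AF01} are easy to see. Equation (\ref{eq5}) is the Monge--Amp\`ere equation $h_{xt}^2-h_{xx}h_{tt}=1$ for $h=f_t$. Next, the Hessian $(ac-b^2)x^2+(ad-bc)xt+(bd-c^2)t^2$ of the cubic $ax^3+3bx^2t+3cxt^2+dt^3$ is a covariant of weight two. So the substitution $x\to(x+t)/\sqrt2$, $t\to\sqrt{-1}\,(x-t)/\sqrt2$ turns its middle coefficient into $b^2+c^2-ac-bd$. This relates (\ref{eq1}) to (\ref{eq2}), and (\ref{eq3}) to (\ref{eq4}), over $\mathbb C$.

\subsection{The focal varieties}

Take one of the six equations. Fix a point $u_0$ and a frame there in which $(\kappa_1,\kappa_2,\kappa_3)$ is one of (\ref{types}). Let $W\subset P^4$ be the closure of the image of the map (\ref{w}). It is irreducible, of dimension at most two.

For $u$ near $u_0$, the form $\Omega_k(u)$ lies in the fixed space $N$ and has $p_k(u)$ in its kernel. If $\kappa_k\neq0$, this form has rank four, so $M_k\subset W$. If $\kappa_k=0$, it has rank two. Up to a factor $N$ contains only finitely many such forms, so the kernel is constant and $M_k\subset\Pi_k(u_0)$. Being a surface, $M_k$ is Zariski dense in $W$ or in $\Pi_k(u_0)$, respectively. It remains to describe these sets.

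\medskip

\noindent{\bf No Riemann invariants.} We have $w(z)=\pi(zz^T)$, with $\pi$ given by (\ref{pi}). So $W$ is the projection of the Veronese surface $\{zz^T\}$ from the point ${\rm diag}(1/\kappa_1,1/\kappa_2,1/\kappa_3)$. This matrix has rank three, while the chords and tangents of the Veronese surface, and the planes of its conics, consist of matrices of rank at most two. Hence the projection is non-singular, and $w$ maps every line of $P^2$ onto a smooth conic.

Each line of the congruence meets $W$ in its three foci. Conversely, suppose that a line contains three distinct points $w(z),w(z'),w(z'')$. They cannot lie on a smooth conic, so $z,z',z''$ are independent. The forms $\Omega(z),\Omega(z'),\Omega(z'')$ therefore span $N$. Each of them annihilates the line, since the line meets its kernel. By Lemma \ref{section} the congruence is thus an open part of the family of trisecants.

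In particular, $N$ is the annihilator of the trisecants of $W$. By Lemma \ref{type}, the surfaces $W$ of (\ref{eq1}) and (\ref{eq2}) are not equivalent over the reals.

\medskip

\noindent{\bf One Riemann invariant.} Here $\kappa_3=0$ and
$$
w(z)=(z_1^2p_1\pm z_2^2p_2+z_1z_2e_3)+z_3(z_2e_1+z_1e_2).
$$
So $W$ joins corresponding points of a conic in the plane $\langle p_1,p_2,e_3\rangle$ and of the complementary line $\langle e_1,e_2\rangle$. It is a cubic scroll with directrix $\langle e_1,e_2\rangle$. The first bracket lies in $\Pi_3=\langle p_1+p_2,e_1,e_2\rangle$ only for $z_1=z_2=0$. Hence $\Pi_3$ meets $W$ exactly in the directrix.

\medskip

\noindent{\bf Two Riemann invariants.} Here $w(z)=z_1^2p_1+z_2z_3e_1+z_3z_1e_2+z_1z_2e_3$. So $W$ is the quadric $Y_0Y_1=Y_2Y_3$ in the hyperplane of points $Y_0p_1+Y_1e_1+Y_2e_2+Y_3e_3$. The planes $\Pi_2$ and $\Pi_3$ cut this hyperplane in the generators $\langle e_1,e_3\rangle$ and $\langle e_1,e_2\rangle$. These are distinct and meet at $e_1$, so they belong to opposite families.

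\medskip

\noindent{\bf Three Riemann invariants.} The focal variety is $\Pi_1\cup\Pi_2\cup\Pi_3$.

\section{Linear congruences}

We return to an arbitrary three-component T-system, on a connected domain.

\begin{theorem}
\label{linear}
The osculating space $S(u)$ does not depend on $u$. In particular, the congruence of a three-component T-system is linear.
\end{theorem}

\noindent{\it Proof:} Write $\equiv$ for equality modulo $S(u)$. Permuting the factors of $L_lL_mL_n$ changes this operator by one of order at most two, so it does not change $L_lL_mL_n{\bf q}$ modulo $S(u)$. If two of the indices coincide, we move these factors to the right and get zero by (\ref{square}). Thus, modulo $S(u)$, every third derivative of ${\bf q}$ is a multiple of
$$
\tau=L_1L_2L_3{\bf q}.
$$
We claim that $\tau\equiv0$.

Put $K=[L_i,L_j]$. By (\ref{square}),
\begin{equation}
0=[L_i^2,L_j^2]\,{\bf q}=(L_iKL_j+L_iL_jK+KL_jL_i+L_jKL_i)\,{\bf q}\equiv4\kappa_k\tau .
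\label{key}
\end{equation}
Indeed, in each of the four terms the $L_i$- and $L_j$-components of $K$ produce a repeated index, and derivatives of the coefficients of $K$ multiply derivatives of ${\bf q}$ of order at most two. So $\tau\equiv0$ at every point where some $\kappa_k$ is non-zero.

On an open set where all $\kappa_k$ vanish, we have $r_k=e_i\wedge e_j$ and $\ker\Omega_k=\Pi_k$. By (\ref{tangent}), $L_kr_k\in\Lambda^2\Pi_k$, so $\Omega_k(L_kr_k)=0$. But $L_kr_k\equiv\mu\tau$ by Lemma \ref{osc}. Hence $\Omega_k(\tau)=0$ for $k=1,2,3$, that is, $\tau\equiv0$.

The two cases cover a dense set, and $S(u)$ has the smooth basis (\ref{basis}). By continuity $\tau\equiv0$ everywhere. The derivatives of the vectors (\ref{basis}) therefore lie in $S(u)$, so $S(u)$ is constant. The three forms spanning its annihilator are the required linear equations. Q.E.D.

\medskip

\noindent{\bf Remark.} The second case needs its own argument. The Segre threefold $P^1\times P^1\times P^1\subset P^7$ satisfies (\ref{square}) with commuting fields $L_i$, and its osculating space is not constant.

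\medskip

\noindent{\it Proof of Theorem \ref{main}:} Take a T-system and a point $u_0$. Its type at $u_0$ is one of (\ref{types}). By the table in section 3.1, one of the six equations has the same type at some point $\tilde u_0$. Scale and number the eigenvectors so that the two triples $(\kappa_1,\kappa_2,\kappa_3)$ are equal at these points.

Let $A\in GL(V)$ send the basis $p_1,p_2,e_1,e_2,e_3$ at $u_0$ to the corresponding basis at $\tilde u_0$. It sends $\ell(u_0)$ to $\tilde\ell(\tilde u_0)$, and by (\ref{matrix}) it identifies $N(u_0)$ with $\tilde N(\tilde u_0)$. By Theorem \ref{linear} and Lemma \ref{section}, these data determine the two congruences near the two lines. So $A$ maps one congruence to the other, and the systems are reciprocally related.

A reciprocal transformation identifies the spaces $N$, so by Lemma \ref{type} it preserves the type. The six equations have different types, so the equation just found is the only one. The Riemann invariants and focal varieties were determined in section 3. Q.E.D.

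\end{document}
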